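\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp curvature conditions for the control of the Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois, El Soufi and Girouard asked on which complete manifolds $N$ of dimension $n+1$ the normalized Steklov eigenvalues $\bar\sigma_k(\Omega)=\sigma_k(\Omega)|\partial\Omega|^{1/n}$ of bounded domains are uniformly bounded. We answer this question for the classical curvature conditions, with $n\ge2$. If $n\ge 3$, the eigenvalues are bounded on all simply connected manifolds with $-b^2\le K\le-1$ if and only if $b\le (2n-1)/(n-1)$. They obey the Euclidean bound in terms of the isoperimetric ratio on all these manifolds if and only if $b\le n/(n-1)$. In dimension three both properties hold for every $b$, but they fail under the sole assumption $K\le0$. On a symmetric space of non-compact type the eigenvalues are bounded exactly when the rank is one. On a manifold with non-negative Ricci curvature they are bounded exactly when the manifold is non-compact.
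\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which of the classical curvature conditions on a manifold force uniform upper bounds for the Steklov spectrum of its domains. Throughout, $N$ is a complete connected Riemannian manifold of dimension $n+1\ge3$. A \emph{domain} is a bounded connected open set $\Omega\subset N$ with non-empty smooth boundary $\Sigma$. Its Steklov eigenvalues are the numbers $\sigma$ for which some non-zero harmonic function on $\Omega$ satisfies $\partial_nf=\sigma f$ on $\Sigma$. We number them as
$$0=\sigma_1(\Omega)<\sigma_2(\Omega)\le\sigma_3(\Omega)\le\cdots\nearrow\infty,$$
and we write $0=\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots$ for the Neumann eigenvalues. The normalized eigenvalues and the isoperimetric ratio are
$$\bar\sigma_k(\Omega)=\sigma_k(\Omega)|\Sigma|^{1/n},\qquad I(\Omega)=\frac{|\Sigma|}{|\Omega|^{n/(n+1)}}.$$

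\subsection{Uniform bounds}
The following is the guiding question of the paper \cite{ceg} by Colbois, El Soufi and Girouard.

\begin{question}\label{q}
For which manifolds $N$ is $\sup_{\Omega\subset N}\bar\sigma_k(\Omega)$ finite?
\end{question}

When $N$ is conformal to a complete manifold with non-negative Ricci curvature, they proved that
\begin{equation}\label{iso}
\bar\sigma_k(\Omega)\le \frac{C}{I(\Omega)^{\frac{n-1}{n}}}\,k^{2/(n+1)}.
\end{equation}
In Euclidean space, in hyperbolic space and in a hemisphere, they deduced that
\begin{equation}\label{unif}
\bar\sigma_k(\Omega)\le C\,k^{2/(n+1)}.
\end{equation}
They left open whether non-negative Ricci curvature alone gives a bound that does not involve $I(\Omega)$.

Much is now known in space forms. See the survey \cite{cggs}, and \cite{gkl,vin,guwan} for recent results. In variable negative curvature the available estimates deteriorate on large domains. Hassannezhad \cite{has} extended \eqref{iso} to Ricci curvature bounded below by a negative constant, with an extra term that grows with $|\Omega|$. The comparison theorem of Li, Wang and Wu \cite{lww} has a constant that grows with the diameter. In non-compact rank one symmetric spaces, Binoy and Santhanam \cite{bs} proved that balls maximize $\sigma_2$ at fixed volume, which by itself does not bound $\bar\sigma_2$.

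\subsubsection*{Domains in negatively curved manifolds}
For $b\ge1$, let $\mathcal C(n,b)$ be the class of complete simply connected manifolds of dimension $n+1$ with sectional curvature
$$-b^2\le K\le-1.$$
Our main result answers Question~\ref{q} for this class, with the exact value of the critical pinching.

\begin{thm}\label{thmA}
If $n=2$, or if $n\ge3$ and
$$b\le\frac{2n-1}{n-1},$$
then \eqref{unif} holds for all domains in all $N\in\mathcal C(n,b)$, with $C=C(n,b)$. In every other case there is a manifold $N\in\mathcal C(n,b)$ on which $\bar\sigma_2$ is unbounded.
\end{thm}

In particular, the eigenvalues are bounded on every simply connected manifold with $-4\le K\le-1$, and $4$ is the best constant that works in all dimensions. Control by the isoperimetric ratio is lost earlier, at a second threshold.

\begin{thm}\label{thmB}
If $n=2$, or if $n\ge3$ and
$$b\le\frac{n}{n-1},$$
then \eqref{iso} and the Neumann bound $\lambda_k(\Omega)\le C(k/|\Omega|)^{2/(n+1)}$ hold for all domains in all $N\in\mathcal C(n,b)$, with $C=C(n,b)$. In every other case there is a manifold $N\in\mathcal C(n,b)$ on which both inequalities fail for $k=2$, whatever the constant.
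\end{thm}

\subsubsection*{Large eigenvalues in non-positive curvature}
By Theorem~\ref{thmA}, the condition $K\le 0$ gives no bound in dimension four or more. The same is true in dimension three.

\begin{thm}\label{thmC}
There is a complete metric on $\R^3$ with $K\le0$ for which $\bar\sigma_2$ is unbounded.
\end{thm}

Combined with known embedding results, our methods also settle the case of symmetric spaces.

\begin{cor}\label{corD}
On a symmetric space of non-compact type, \eqref{unif} holds if the rank is one, and $\bar\sigma_2$ is unbounded if the rank is at least two.
\end{cor}

\subsubsection*{Domains in manifolds with non-negative Ricci curvature}
The next theorem answers the question that was left open in \cite{ceg}.

\begin{thm}\label{thmE}
Let $N$ have non-negative Ricci curvature. If $N$ is non-compact, then every domain satisfies
$$\bar\sigma_k(\Omega)\le C(n)\,k.$$
If $N$ is compact, the same bound holds for the domains such that $d(p,\Omega)\ge\operatorname{diam}\Omega$ for some $p\in N$, while $\bar\sigma_2$ is unbounded among all domains.
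\end{thm}

No lower bound on the volume growth or on the injectivity radius is needed. The last assertion is not new, since it follows from the homogenisation theorem of Girouard and Lagac\'e \cite{gl}. We make no claim of optimality for the powers of $k$ in any of these theorems.

\subsection{Methods and related work}
As in \cite{ceg}, our upper bounds use the annuli of Korevaar \cite{kvr} and of Grigor'yan, Netrusov and Yau \cite{gyn}. There is no conformal model at our disposal. We therefore choose the annuli in one metric, and build the test function of each annulus from the exponential map at a point adapted to it. The outcome is that at large scales $N$ behaves like a space of dimension at most $1+(n-1)b$. This exponent appears in Pansu's work on $L^p$-cohomology \cite{pansu}. Our two thresholds are the values of $b$ at which it equals $n+1$ and $2n$.

To show that the exponent is attained, we build a manifold whose horospheres expand slowly along a single vector field and quickly in all other directions. The flow of this field contains a Smale horseshoe, and its mixing makes large pieces of the horospheres highly connected. Such a flow needs horospheres of dimension at least three. When $n=2$ we use instead a conformal structure on the sphere of directions, which depends on the domain.

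Spectral gaps of finite subgraphs are studied in coarse geometry under the name of Poincar\'e profiles. Hume, Mackay and Tessera \cite{hmt1,hmt2} bounded these profiles for hyperbolic groups in terms of conformal dimension, and found the dichotomy between rank one and higher rank on which the second half of Corollary~\ref{corD} rests. For lower bounds in homogeneous spaces of negative curvature, see \cite{hm}.

\section{Statement and proof of the main inequality}\label{secmain}

In this section $N\in\mathcal C(n,b)$, and $C,c$ denote positive constants that depend only on $n$ and $b$. The exponential map is bi-Lipschitz on balls of bounded radius, with uniform constants. In particular, such a ball of radius $r$ has volume comparable to $r^{n+1}$.

Let $\delta\ge0$ be a smooth function on $\Sigma$, not identically zero. We write $\sigma_k(\Omega,\delta)$ for the eigenvalues of the problem with boundary condition $\partial_nf=\sigma\delta f$. For $q>2$, put
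$$\Phi_q(v)=\begin{cases}v^{1-2/(n+1)}&\text{if }0\le v\le1,\\ v^{1-2/q}&\text{if }v\ge1.\end{cases}$$

\begin{thm}\label{main}
Let $q=1+(n-1)b$ if $n\ge3$, and $q=3$ if $n=2$. For every domain $\Omega\subset N$, every density $\delta$ and every $k\ge1$,
$$\sigma_k(\Omega,\delta)\int_\Sigma\delta\le Ck\,\Phi_q\Big(\frac{|\Omega|}k\Big),\qquad
\lambda_k(\Omega)\,|\Omega|\le Ck\,\Phi_q\Big(\frac{|\Omega|}k\Big).$$
\end{thm}

For $n\ge3$ and $b>1$ the exponent $q$ cannot be lowered, by Proposition~\ref{horseshoe} below. The case $n=2$ is completed in Section~\ref{sec3d}. For $n\ge3$ the theorem follows from the next proposition and the min-max principle. One takes $X=\overline\Omega$, and for $\mu$ a multiple of $\delta\,dv_\Sigma$ or of the volume measure.

\begin{prop}\label{test}
Suppose that $Q=1+(n-1)b>2$. Let $X\subset N$ be compact and let $\mu$ be a non-atomic probability measure on $X$. For each $k$ there are Lipschitz functions $\phi_1,\dots,\phi_k:N\to[0,1]$ such that the sets $U_i=X\cap\{\phi_i\ne0\}$ are disjoint and
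$$\mu(\{\phi_i=1\})\ge\frac ck,\qquad |U_i|\le\frac{|X|}k,\qquad \int_X|\nabla\phi_i|^2\le C\,\Phi_Q\Big(\frac{|X|}k\Big).$$
\end{prop}

We first recall the decomposition theorem. In a metric space $(X,\rho)$, an annulus is a set $A=\{s\le\rho(a,\cdot)<S\}$ with $0\le s<S$. We put $\Lambda A=\{s/\Lambda\le\rho(a,\cdot)<\Lambda S\}$.

\begin{lemma}[{\cite[Theorem 1.1]{gyn}}]\label{gyn}
Let $(X,\rho)$ be a compact metric space in which every ball can be covered by $M$ balls of half its radius. Let $\mu$ be a non-atomic probability measure on $X$, and let $\Lambda=2^j$ with $j\ge1$. For each $k$ there are $2k$ annuli $A_i$ such that $\mu(A_i)\ge c(M,\Lambda)/k$ and the sets $\Lambda A_i$ are disjoint.
\end{lemma}

The case $j=1$ is the one stated in \cite{gyn}, and the general case follows by using the metric $\rho^{1/j}$. Suppose that for all $a$ and $s>0$ we have a \emph{cutoff} $\phi_{a,s}$, that is, a Lipschitz function with values in $[0,1]$ which equals $1$ on $B_\rho(a,s)$ and vanishes outside $B_\rho(a,\Lambda s)$. Put $\phi_{a,0}=0$. Then
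\begin{equation}\label{annulusfn}
\phi=\phi_{a,S}\,(1-\phi_{a,s/\Lambda})
\end{equation}
equals $1$ on $A$, vanishes outside $\Lambda A$, and satisfies $|\nabla\phi|\le|\nabla\phi_{a,S}|+|\nabla\phi_{a,s/\Lambda}|$.

\subsection{The energy of an angle}
For $x\ne p$, let $\theta_p(x)\in T_pN$ be the unit vector pointing from $p$ to $x$. For a unit vector $v\in T_pN$, define
$$w_{p,v}(x)=\min\{d(p,x),1\}\,\langle\theta_p(x),v\rangle.$$

\begin{lemma}\label{angle}
For every measurable set $E\subset N$ we have $\int_E|\nabla w_{p,v}|^2\le C\,\Phi_Q(|E|)$.
\end{lemma}

\begin{proof}
In polar coordinates about $p$ the metric is $dr^2+g_r$. Let $J_1\le\dots\le J_n$ be the square roots of the eigenvalues of $g_r$ with respect to the round metric. By the comparison theorem for Jacobi fields,
\begin{equation}\label{jacobi}
\sinh r\le J_1\le J_n\le e^{br},\qquad g_r\le e^{-2(r'-r)}g_{r'}\quad(r\le r').
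\end{equation}
Hence $|\nabla w_{p,v}|\le1$ everywhere, and $|\nabla w_{p,v}|\le1/J_1$ where $r>1$. For $r>1$ we have $e^r\le3J_1$, so the volume density satisfies
$$J_1\cdots J_n\le J_1e^{(n-1)br}\le CJ_1^{Q}.$$
Along each ray $e^{-r}J_1$ is non-decreasing. The integral of $J_1^Q\,dr$ over the part of the ray where $J_1<1/t$ is therefore at most $t^{-Q}/Q$. Integrating over the rays and adding the volume of $B(p,1)$, we obtain
$$|\{|\nabla w_{p,v}|>t\}|\le Ct^{-Q}\qquad(0<t<1).$$
Since $Q>2$, it follows that
$$\int_E|\nabla w_{p,v}|^2\le\int_0^12t\min\{|E|,Ct^{-Q}\}\,dt\le C\min\{|E|,|E|^{1-2/Q}\}.\qedhere$$
\end{proof}

\subsection{A doubling metric}
For $p\in N$, put
$$D_p(x,y)=\frac{\sinh\frac{d(x,y)}2}{\cosh\frac{d(p,x)}2\,\cosh\frac{d(p,y)}2},\qquad
\Psi_p(x)=\tanh\Big(\frac{d(p,x)}2\Big)\theta_p(x).$$
In hyperbolic space, $\Psi_p$ is the Poincar\'e ball model and $D_p$ is the Euclidean distance in that model. By hinge comparison, in $N$ we have
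\begin{equation}\label{hinge}
|\Psi_p(x)-\Psi_p(y)|\le D_p(x,y).
\end{equation}
Distances of this type are studied in \cite{fs}.

Fix $o\in N$, and write $D=D_o$ and $h(x)=e^{-d(o,x)}$. We call $h$ the height. Since $\frac12e^{r/2}\le\cosh\frac r2\le e^{r/2}$,
\begin{equation}\label{Dh}
\sqrt{h(x)h(y)}\,\sinh\tfrac{d(x,y)}2\le D(x,y)\le4\sqrt{h(x)h(y)}\,\sinh\tfrac{d(x,y)}2.
\end{equation}
From $|h(x)-h(y)|=2\sqrt{h(x)h(y)}\sinh\frac{|d(o,x)-d(o,y)|}2$ we deduce that
\begin{equation}\label{heights}
|h(x)-h(y)|\le2D(x,y),\qquad D(x,y)\le2|h(x)-h(y)|\ \text{ if }x\in[o,y].
\end{equation}

\begin{lemma}\label{doubling}
The function $D$ is a metric on $N$ that induces its topology, and $D<2$. A $D$-ball of radius $s$ contains at most $C$ points at mutual $D$-distance at least $s/2$.
\end{lemma}

\begin{proof}
Let $x,y,z\in N$. By the four-point condition in CAT$(-1)$ spaces \cite[II.1.11]{bh}, there is a quadrilateral $\bar o\bar x\bar y\bar z$ in the hyperbolic plane whose sides have the same lengths as those of $oxyz$ and whose diagonals are at least as long. Hence
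$$D(x,z)\le D_{\bar o}(\bar x,\bar z)\le D_{\bar o}(\bar x,\bar y)+D_{\bar o}(\bar y,\bar z)\le D(x,y)+D(y,z).$$
The claim on the topology follows from \eqref{hinge}, and $D<2$ follows from $D(o,x)<1$.

For the last claim we may assume $s<4$. Let the points $x_i\in B_D(a,s)$ be at mutual distance at least $s/2$. Let $y_i$ be the point of $[o,x_i]$ of height $\max\{h(x_i),s/16\}$. By \eqref{heights} we have $D(x_i,y_i)\le s/8$, so $s/4\le D(y_i,y_j)\le3s$ for $i\ne j$. Also by \eqref{heights}, all $h(y_i)$ lie in $[H/64,3H]$, where $H=\max\{h(a),s\}$. By \eqref{Dh}, all the distances $d(y_i,y_j)$ are then comparable to $s/H\le1$. Comparing volumes bounds the number of points.
\end{proof}

\begin{lemma}\label{cutoff}
Let $\Lambda=2^{12}$. For all $a\in N$ and $s>0$ there is a cutoff $\phi_{a,s}$ for the metric $D$ such that $\int_E|\nabla\phi_{a,s}|^2\le C\,\Phi_Q(|E|)$ for every measurable set $E$.
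\end{lemma}

\begin{proof}
If $\Lambda s\ge2$, take $\phi_{a,s}=1$. We now assume that $\Lambda s<2$.

Suppose first that $s\le h(a)/4$, and put $r=3s/h(a)\le3/4$. By \eqref{Dh} and \eqref{heights},
$$B_D(a,s)\subset B(a,r),\qquad B(a,2r)\subset B_D(a,30s).$$
The function $\min\{1,(2-d(a,\cdot)/r)_+\}$ is therefore a cutoff. Its energy on $E$ is at most
$$r^{-2}\min\{|E|,Cr^{n+1}\}\le C\min\{|E|,1\}^{1-2/(n+1)}\le C\,\Phi_Q(|E|).$$

Suppose next that $h(a)<4s$. Put $\tau=64s<1/32$. Let $p$ be the point of $[o,a]$ of height $\tau$, and let $v=\theta_p(a)$, so that $\theta_p(o)=-v$. Since $1-\tanh\frac r2\le2e^{-r}$,
$$|\Psi_p(a)-v|\le\frac{2h(a)}\tau\le\frac18,\qquad|\Psi_p(o)+v|\le2\tau\le\frac1{16}.$$
For every $x$ we have $e^{-d(p,x)}\le h(x)/\tau$, and hence $D_p(x,a)\le4D(x,a)/\tau$. If $x\in B_D(a,s)$, this is at most $1/16$, and \eqref{hinge} gives $\langle\Psi_p(x),v\rangle\ge3/4$.

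On the other hand, for every $x$,
$$D_p(x,o)\le2e^{(d(o,x)-d(o,p)-d(p,x))/2},\qquad D(x,p)\le2e^{(d(p,x)-d(o,x)-d(o,p))/2},$$
so that $D_p(x,o)D(x,p)\le4\tau$. If $x\notin B_D(a,\Lambda s)$, then $D(x,p)\ge\Lambda s-2\tau=62\tau$ by \eqref{heights}. Thus $D_p(x,o)<1/8$, and \eqref{hinge} gives $\langle\Psi_p(x),v\rangle\le-3/4$.

The function $w_{p,v}$ has the same sign as $\langle\Psi_p,v\rangle$ and is at least as large in absolute value. So $\min\{1,2(w_{p,v})_+\}$ is a cutoff, and Lemma~\ref{angle} bounds its energy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{test}]
By Lemma~\ref{doubling}, we can apply Lemma~\ref{gyn} to $(X,D,\mu)$ with $\Lambda=2^{12}$. Among the $2k$ disjoint sets $\Lambda A_i\subset X$, at least $k$ have volume at most $|X|/k$. For each of these, define $\phi_i$ by \eqref{annulusfn}. Its gradient vanishes almost everywhere on $X\setminus\Lambda A_i$, so Lemma~\ref{cutoff} with $E=\Lambda A_i$ gives the energy bound.
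\end{proof}

\section{Applications}\label{secappl}

\subsection{Domains in negatively curved manifolds}
We use two isoperimetric inequalities. If $N$ is simply connected, then
\begin{equation}\label{isoper}
I(\Omega)\ge c(n)\ \text{ if }K\le0,\qquad|\Sigma|\ge n|\Omega|\ \text{ if }K\le-1.
\end{equation}
The first is due to Croke \cite{croke}. The second follows by integrating $\operatorname{div}\nabla d(p,\cdot)\ge n$ over $\Omega$, for a point $p\notin\overline\Omega$.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thmA} and \ref{thmB}]
Theorem~\ref{main} gives
\begin{equation}\label{bar}
\bar\sigma_k(\Omega)\le Ck\,\Phi_q(|\Omega|/k)\,|\Sigma|^{-(n-1)/n}.
\end{equation}
The hypothesis of Theorem~\ref{thmB} says that $q\le n+1$. Then $\Phi_q(v)\le v^{(n-1)/(n+1)}$ for all $v$, and \eqref{bar} becomes \eqref{iso}. The Neumann bound follows in the same way.

The hypothesis of Theorem~\ref{thmA} says that $q\le2n$. If $|\Omega|\le k$, then \eqref{bar} is again \eqref{iso}, and the first inequality in \eqref{isoper} gives \eqref{unif}. If $|\Omega|\ge k$, we use $\Phi_q(v)\le v^{(n-1)/n}$ for $v\ge1$, together with the second inequality in \eqref{isoper}:
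$$\bar\sigma_k(\Omega)\le Ck^{1/n}\big(|\Omega|/|\Sigma|\big)^{(n-1)/n}\le Ck^{1/n}\le Ck^{2/(n+1)}.\qedhere$$
\end{proof}

After scaling, a rank one symmetric space of non-compact type lies in $\mathcal C(n,2)$. This proves the first half of Corollary~\ref{corD}.

\subsection{Domains in a manifold with non-negative Ricci curvature}
Here we replace the isoperimetric ratio by a local inequality that survives collapsing.

\begin{lemma}\label{shadow}
Let $N$ have non-negative Ricci curvature, and suppose that $d(p,\Omega)\ge\operatorname{diam}\Omega$ for some $p\in N$. Then $|\Omega\cap B(x,r)|\le2^{n+1}r|\Sigma|$ for every ball $B(x,r)$.
\end{lemma}

\begin{proof}
Let $J(t,\xi)$ be the volume density in polar coordinates about $p$. Up to the cut time, $J(t,\xi)/t^n$ is non-increasing in $t$. Consider the directions $\xi$ whose geodesic meets $\Omega$ before the cut time, and let $t(\xi)$ be the first time at which it meets $\Sigma$. Off the cut locus, the radial projection of $\Sigma$ to the sphere of directions has Jacobian at most $1/J$. By the area formula, $\int J(t(\xi),\xi)\,d\xi\le|\Sigma|$.

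A point $(t,\xi)$ of $\Omega$ satisfies $t(\xi)\le t\le2t(\xi)$, so $J(t,\xi)\le2^nJ(t(\xi),\xi)$. If it also lies in $B(x,r)$, then $|t-d(p,x)|<r$. Integration in $t$ and $\xi$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
If $N$ is non-compact, a point $p$ as in Lemma~\ref{shadow} always exists. By that lemma and Bishop's inequality, the cutoff $\min\{1,(2-d(a,\cdot)/s)_+\}$ has energy on $\Omega$ at most
$$s^{-2}|\Omega\cap B(a,2s)|\le C(n)\min\{s^{n-1},|\Sigma|/s\}\le C(n)|\Sigma|^{(n-1)/n},$$
for every $a$ and $s$. By the Bishop--Gromov inequality, Lemma~\ref{gyn} applies to $(\overline\Omega,d)$ with $\Lambda=2$, $M=M(n)$ and the normalized measure of $\Sigma$. The functions \eqref{annulusfn} then give $\sigma_k(\Omega)\le C(n)k|\Sigma|^{-1/n}$.

Now let $N$ be compact. Choose $j$ disjoint closed balls $\overline B(x_i,r_0)$, so small that the metric is almost Euclidean on them, and let $\Omega=N\setminus\bigcup_i\overline B(x_i,\eps)$. For $s\in[r_0/2,r_0]$, along each radius we have
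$$|f(\eps)-f(s)|^2\le\frac{\eps^{1-n}}{n-1}\int_\eps^{r_0}|\partial_tf|^2\,t^n\,dt.$$
Let $\bar f$ be the mean of $f$ on $N\setminus\bigcup_iB(x_i,r_0/2)$. The Poincar\'e inequality on this fixed set gives
$$\int_\Sigma|f-\bar f|^2\le\big(C(n)\eps+C'\eps^n\big)\int_\Omega|\nabla f|^2,$$
with $C'$ independent of $\eps$. As $n\ge2$ and $|\Sigma|\ge c(n)j\eps^n$, we get $\bar\sigma_2(\Omega)\ge c(n)j^{1/n}$ for small $\eps$.
\end{proof}

\section{Three-dimensional manifolds}\label{sec3d}

In this section $N\in\mathcal C(2,b)$, and we may assume that $b>1$. Fix $o\in N$. Write the metric in polar coordinates as $dr^2+g_r$, and let $\pi:N\setminus\{o\}\to\mathbb S^2$ be the radial projection. We use the convex function
$$\Theta(t)=\sqrt{1+t^2}-1\le\min\{t,t^2\}.$$
The Dirichlet energy of $f\circ\pi$ can be large, because the metrics $g_r$ can be very far from conformal to each other. The next lemma shows that the energy defined by $\Theta$ is under control.

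\begin{lemma}\label{planar}
Let $w$ be a continuous function with compact support in $N\setminus\{o\}$, with $0\le w\le A$. Let $W\ge\max\{k,\int_Nw\}$, and let $\nu$ be a non-atomic probability measure on $\mathbb S^2$. Then there are Lipschitz functions $f_1,\dots,f_k:\mathbb S^2\to[0,1]$, non-zero on disjoint sets, such that
$$\nu(\{f_i=1\})\ge\frac ck,\qquad\int_Nw\,\Theta\big(|\nabla(f_i\circ\pi)|\big)\le C\Big(\frac Wk\Big)^{1/3}.$$
Here $c$ is absolute and $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Determinants and integrals on $\mathbb S^2$ are taken with respect to the round metric, unless another metric is indicated. Put $a_r=\sqrt{\det g_r}$ and $T=(W/k)^{2/3}\ge1$. Define a function $M$ on $\mathbb S^2$ by
$$M=1+\int_0^\infty w\,a_r\,dr,\qquad\text{so that}\quad\int_{\mathbb S^2}M\le CW.$$
Along each ray, $a_r$ increases strictly from $0$ to $\infty$. The equation $a_{r_*}=M/T$ therefore defines a continuous function $r_*$ on $\mathbb S^2$. Consider the continuous Riemannian metric
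$$\gamma=\frac{g_{r_*}}{a_{r_*}}+\int_{r_*}^\infty w\,\frac{g_r}{a_r}\,dr.$$

In dimension two the determinant is a quadratic form. Its polarization $\det(\cdot,\cdot)$ is monotone in each argument on positive semi-definite forms. For $r_*\le r\le r'$, the last inequality in \eqref{jacobi} gives
$$\det\Big(\frac{g_r}{a_r},\frac{g_{r'}}{a_{r'}}\Big)\le e^{-2(r'-r)}\frac{a_{r'}}{a_r}\le e^{-2(r'-r)}\frac{a_{r'}}{a_{r_*}}.$$
Expanding $\det\gamma$ and integrating first in the smaller radius, we find
\begin{equation}\label{det}
\det\gamma\le1+2\Big(1+\frac A2\Big)\int_{r_*}^\infty w\,\frac{a_{r'}}{a_{r_*}}\,dr'\le CT.
\end{equation}

Let $f$ be Lipschitz on $\mathbb S^2$ and put $F=f\circ\pi$. Let $\xi$ be the round gradient of $f$, rotated by a right angle. Then $|\nabla F|=|\xi|_{g_r}/a_r$. Along each ray,
$$\int_{r_*}^\infty w\,|\nabla F|^2a_r\,dr\le\gamma(\xi,\xi).$$
Using \eqref{jacobi} again, we also have
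$$\int_0^{r_*}w\,|\nabla F|\,a_r\,dr\le A|\xi|_{g_{r_*}}\le A\Big(\gamma(\xi,\xi)+\frac MT\,\mathbf 1_{\{df\ne0\}}\Big).$$
Finally, $\gamma(\xi,\xi)=\det\gamma\,|df|_\gamma^2$. Together with \eqref{det}, these relations give
\begin{equation}\label{twoterms}
\int_Nw\,\Theta(|\nabla F|)\le C\sqrt T\int_{\mathbb S^2}|df|_\gamma^2\,dv_\gamma+\frac CT\int_{\{df\ne0\}}M.
\end{equation}

Choose a smooth metric between $\gamma$ and $2\gamma$. By the uniformization theorem it is conformal to a metric $\gamma_0$ of curvature one. The standard cutoffs of $\gamma_0$-balls have uniformly bounded Dirichlet energy, and this energy is conformally invariant. Lemma~\ref{gyn} for $(\mathbb S^2,\gamma_0,\nu)$ thus gives $2k$ functions $f_i$, non-zero on disjoint sets, with $\nu(\{f_i=1\})\ge c/k$ and $\int|df_i|^2_\gamma\,dv_\gamma\le C$. At least $k$ of them satisfy $\int_{\{f_i\ne0\}}M\le CW/k$. For these, both terms in \eqref{twoterms} are at most $C(W/k)^{1/3}$.
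\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n=2$]
Put $V=|\Omega|$. If $V\le k$, the result follows from Proposition~\ref{test}. Suppose that $V\ge k$, and put $L=(V/k)^{1/3}\ge1$. Let $\mu$ be a non-atomic probability measure on $\overline\Omega$. It suffices to find $k$ Lipschitz functions, non-zero on disjoint subsets of $\overline\Omega$, such that
\begin{equation}\label{goal}
\int\phi_i^2\,d\mu\ge\frac ck,\qquad\int_\Omega|\nabla\phi_i|^2\le CL.
\end{equation}
Let $\eps\in(0,1)$ be a constant, to be chosen at the end in terms of $b$. Until then, $C$ and $c$ do not depend on $\eps$. Put
$$\kappa=\frac\eps{kL},\qquad H=\{x\in\overline\Omega:\mu(B(x,1))>\kappa\}.$$

\smallskip
\emph{Case 1: $\mu(H)\ge1/2$.} Let $Z$ be a maximal $2$-separated subset of $H$. It has at most $1/\kappa$ points, so $X=\{d(\cdot,Z)\le3\}$ has volume at most $CkL/\eps$. Apply Proposition~\ref{test} to $X$ and the normalized restriction of $\mu$ to $H$. Multiply the resulting functions by $\min\{1,(3-d(\cdot,Z))_+\}$, which equals $1$ on $H$. Since $\Phi_Q(v)\le1+v$, the products have energy at most $C(1+|X|/k)\le CL/\eps$. Once $\eps$ is fixed, they satisfy \eqref{goal}.

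\smallskip
\emph{Case 2: $\mu(H)<1/2$.} Let $\mu'$ be the restriction of $\mu$ to $\overline\Omega\setminus H$. Every ball of radius $1/2$ has $\mu'$-measure at most $\kappa$. Put
$$\omega=dv|_\Omega+\kappa^{-1}\mu',\qquad w(y)=\int(2-d(x,y))_+\,d\omega(x).$$
As $1/\kappa\le V/\eps$, we have
$$\omega(B(y,1))\le w(y)\le C,\qquad\int_Nw\le CV/\eps.$$
Choose $o$ with $d(o,\Omega)>3$. Let $\rho(x,y)$ be the kernel $(1-d(x,y))_+$, normalized to have integral one in $y$. It is uniformly bounded and uniformly Lipschitz in $x$. Let $\nu$ be the normalized image under $\pi$ of the measure with density $\int\rho(x,\cdot)\,d\mu'(x)$. Lemma~\ref{planar} provides functions $F_i=f_i\circ\pi$. For $x$ near $\overline\Omega$, define
$$u_i(x)=\int\rho(x,y)F_i(y)\,dy,\qquad G_i(x)=\int_{B(x,1)}\Theta(|\nabla F_i|).$$
By Fubini's theorem,
\begin{equation}\label{G}
\int G_i\,d\omega\le\int_Nw\,\Theta(|\nabla F_i|)\le C\eps^{-1/3}L.
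\end{equation}

We claim that
\begin{equation}\label{poinc}
\int_{B(x,1)}|F_i-u_i(x)|^2\le CG_i(x).
\end{equation}
Indeed, $t^2\le3\Theta(t)$ on $[0,1]$, and $\Theta(Ct)\le C^2\Theta(t)$ for $C\ge1$. In normal coordinates on $B(x,1)$, Jensen's inequality therefore gives
$$|F_i(y)-F_i(y')|^2\le C\int_0^1\Theta\big(|\nabla F_i|(ty+(1-t)y')\big)\,dt.$$
Integrating in $y$ and $y'$, as in the usual proof of the Poincar\'e inequality on a convex set, we obtain \eqref{poinc}.

Since
$$u_i(x')-u_i(x)=\int\big(\rho(x',y)-\rho(x,y)\big)\big(F_i(y)-u_i(x)\big)\,dy,$$
inequality \eqref{poinc} gives $|\nabla u_i|^2\le CG_i$. Put $\phi_i=(2u_i-1)_+$. These functions are non-zero on disjoint sets, because $\sum_iu_i\le1$. By \eqref{G}, their energy on $\Omega$ is at most $C\eps^{-1/3}L$.

It remains to bound their mass from below. Let $m_i(x)=\int_{\{F_i=1\}}\rho(x,y)\,dy\le1$. By the choice of $\nu$ we have $\int m_i\,d\mu'\ge c/k$. By \eqref{poinc} we have $m_i(1-u_i)^2\le CG_i$, so $m_i\le CG_i$ wherever $u_i<3/4$. Using \eqref{G} and $\mu'\le\kappa\omega$, we get
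$$\frac ck\le\mu'(\{u_i\ge3/4\})+C\kappa\,\eps^{-1/3}L=\mu'(\{u_i\ge3/4\})+\frac{C\eps^{2/3}}k.$$
We fix $\eps$ so small that the last term is at most $c/2k$. As $\phi_i\ge1/2$ where $u_i\ge3/4$, this proves \eqref{goal}.
\end{proof}

\section{Construction of large eigenvalues}\label{seclarge}

Our domains will first have Lipschitz boundary. We begin by explaining why they can be smoothed.

Consider Steklov or Neumann Rayleigh quotients on a fixed Lipschitz domain $U$. Suppose that their coefficient matrices $A_j$ and their densities are uniformly bounded above and below, and converge almost everywhere. Then \emph{the first non-zero eigenvalue is lower semicontinuous}. Indeed, normalized eigenfunctions $f_j$ with bounded eigenvalues subconverge weakly in $H^1(U)$, and strongly in $L^2(U)$ and $L^2(\partial U)$. The limit $f$ is an admissible test function, and $A_j^{1/2}\nabla f_j$ converges weakly to $A^{1/2}\nabla f$.

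The flow of a smooth vector field transversal to $\partial U$ represents $\partial U$ as the graph of a Lipschitz function over a smooth hypersurface. Mollifying this function gives smooth domains. They are the images of $U$ under uniformly bi-Lipschitz maps whose differentials converge to the identity almost everywhere, both in $U$ and on $\partial U$. Hence lower bounds for $\sigma_2$, $\lambda_2$, $|U|$ and $|\partial U|$ pass to smooth domains, up to a factor of $2$.

\subsection{From graphs to domains}
The following lemma is in the spirit of the discretization results of \cite{cgr}. We write $|\Gamma|$ for the number of vertices of a graph, and $\bar u$ for the mean of a function $u$ on the vertices.

\begin{lemma}\label{thicken}
Let $N$ be simply connected with $-b^2\le K\le0$. Let $\Gamma$ be a finite graph and $\iota$ a map from its vertices to $N$. Suppose that, for some $L\ge1$ and $\mathcal P\ge1$:
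\begin{enumerate}
\item adjacent vertices have images at distance at most $L$;
\item every unit ball contains the images of at most $L$ vertices;
\item $\sum_v|u(v)-\bar u|^2\le\mathcal P\sum_{v\sim v'}|u(v)-u(v')|^2$ for every $u$.
\end{enumerate}
Then there is a domain $\Omega\subset N$ with $|\Omega|\ge c|\Gamma|$, $\sigma_2(\Omega)\ge c/\mathcal P$ and $\lambda_2(\Omega)\ge c/\mathcal P$, where $c=c(n,b,L)>0$.
\end{lemma}

\begin{proof}
Choose $R\in[L+1,L+2]$ different from the circumradii of all subsets of $\iota(\Gamma)$. Let $U$ be the union of the balls $B_v=B(\iota v,R)$. It is connected, by (1) and (3).

At a point $x\in\partial U$, consider the outer normals of the spheres $\partial B_v$ through $x$. If their convex hull contained $0$, then by convexity of distance functions $x$ would be the circumcentre of the corresponding centres. This is excluded by the choice of $R$. So some vector points out of all these balls, and $U$ is a Lipschitz domain.

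By (1) and (2), the balls have bounded overlap and $\Gamma$ has bounded degree. In particular $|U|\ge c|\Gamma|$. Given $f$, let $u(v)$ be its mean on $B_v$. The Poincar\'e and trace inequalities on balls give
$$\int_{B_v}|f-u(v)|^2+\int_{\partial B_v}|f-u(v)|^2\le C\int_{B_v}|\nabla f|^2.$$
If $v\sim v'$, then $B_v\cap B_{v'}$ contains a unit ball, so $|u(v)-u(v')|^2\le C\int_{B_v\cup B_{v'}}|\nabla f|^2$. Summing over $v$, and using (3) and $\partial U\subset\bigcup_v\partial B_v$, we get
$$\int_U|f-\bar u|^2+\int_{\partial U}|f-\bar u|^2\le C\mathcal P\int_U|\nabla f|^2.$$
It remains to smooth $U$ as above.
\end{proof}

\subsection{Sharpness of the pinching}

\begin{prop}\label{horseshoe}
Let $n\ge3$, $b>1$ and $0<q'<1+(n-1)b$. There are a manifold $N\in\mathcal C(n,b)$ and domains $\Omega_j\subset N$ such that $|\Omega_j|\to\infty$ and
$$\sigma_2(\Omega_j)\ge|\Omega_j|^{-2/q'},\qquad\lambda_2(\Omega_j)\ge|\Omega_j|^{-2/q'}.$$
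\end{prop}

\begin{proof}
Put $m=n-1\ge2$. Choose $1<\alpha<\beta<b$ and an even integer $P\ge4$ such that
\begin{equation}\label{choice}
1+m\vartheta\,\frac\beta\alpha>q',\qquad\text{where}\quad\vartheta=\frac{\log(P/2)}{\log P}.
\end{equation}

\smallskip
\emph{Step 1: the flow.} We use a version of Smale's horseshoe \cite{smale}. Let $R=P^{m-1}$ and $\mathcal A=\{0,2,\dots,P-2\}^{m-1}$. Fix an injection $\kappa:\mathcal A\to\{0,2,\dots,R-2\}$. For $a\in\mathcal A$, define a box and an affine map in $\R^m=\R\times\R^{m-1}$ by
$$H_a=\Big[\frac{\kappa(a)}R,\frac{\kappa(a)+1}R\Big]\times[0,1]^{m-1},\qquad A_a(x,y)=\Big(Rx-\kappa(a),\frac{y+a}P\Big).$$
The boxes $H_a$ are disjoint. Their images $A_aH_a$ are also disjoint, and lie in $[0,1]^m$.

There is a compactly supported isotopy $F_s$ of $\R^m$, from the identity to a map $F$ that equals $A_a$ on each $H_a$. To see this, shrink the boxes towards their centres, and move them to the centres of their images while keeping them disjoint. This is possible because $m\ge2$. Then expand them to their final shapes, and apply the isotopy extension theorem.

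Taking the isotopy stationary near $s=0$ and $s=1$, we obtain the nowhere vanishing vector field $Y=\partial_s+(\partial_sF_s)\circ F_s^{-1}$ on $\mathcal W=(\R/\Z)\times\R^m$. Its flow $\varphi_s$ satisfies $\varphi_1(0,z)=(0,F(z))$. We identify $\mathcal W$ with an open solid torus in $\R^n$. Fix $\chi\in C_c^\infty(\mathcal W)$, with $0\le\chi\le1$, equal to $1$ near the compact set
$$\{\varphi_s(0,z):0\le s\le1,\ z\in[0,1]^m\}.$$

\smallskip
\emph{Step 2: the metric.} Let $g_0$ be the Euclidean metric of $\R^n$. On $\mathcal W$, let $g_0^\perp$ be its component orthogonal to $Y$. On $N=\R\times\R^n$, put
$$g=dt^2+e^{2\alpha t}\big(g_0+(e^{2\chi\gamma(t)}-1)\,g_0^\perp\big).$$
Here $\gamma$ is smooth and vanishes for $t\le t_0$, where $t_0\ge1$. It satisfies $0\le\gamma''\le\eta$, and $\gamma'=\beta-\alpha$ for large $t$. The metric is complete, since it dominates $dt^2+e^{2\alpha t}g_0$. Its curvature is $-\alpha^2$ for $t\le t_0$ and outside $\R\times\operatorname{supp}\chi$.

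Cover $\operatorname{supp}\chi$ by finitely many $g_0$-orthonormal frames $X_1=Y/|Y|,X_2,\dots,X_n$ with bounded derivatives, and write $[X_i,X_j]=\sum_lc_{ij}^lX_l$. Put $w_1=\alpha t$, and $w_i=\alpha t+\chi\gamma(t)$ for $i\ge2$. The frame $e_0=\partial_t$, $e_i=e^{-w_i}X_i$ is $g$-orthonormal, and for $i,j\ge1$,
$$[e_0,e_i]=-\dot w_ie_i,\qquad[e_i,e_j]=\sum_lc_{ij}^l\,e^{w_l-w_i-w_j}e_l-e_i(w_j)e_j+e_j(w_i)e_i.$$
There is only one slow direction, so $w_l-w_i-w_j\le-\alpha t$ whenever $i\ne j$. Consequently, for $t\ge t_0$, the coefficients of $[e_i,e_j]$, their first derivatives along the frame, and the derivatives $e_j(\dot w_i)$ are all $O(t^2e^{-\alpha t})$, uniformly in $t_0$.

The curvature tensor in an orthonormal frame is a universal polynomial in the structure functions and their first derivatives along the frame. At a point $(t,x_0)$ it therefore agrees, up to $O(t^2e^{-\alpha t})$, with that of the multiply warped product $dt^2+\sum_ie^{2w_i(t,x_0)}dx_i^2$. The curvature operator of the latter is diagonal, with entries
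$$-\ddot w_i-\dot w_i^2\quad\text{and}\quad-\dot w_i\dot w_j,$$
all of which lie in $[-\beta^2-\eta,-\alpha^2]$. Choosing $\eta$ small and $t_0$ large, we obtain $N\in\mathcal C(n,b)$. From now on, constants may depend on $N$ but not on $j$.

\smallskip
\emph{Step 3: the graphs.} For a large integer $j$, define $\eps$, $T$, $\ell$ and $J$ by
$$\eps=R^{-j}=e^{-\beta T},\qquad\ell=\lceil e^{\alpha T}\rceil,\qquad J=mj.$$
Consider the words $a=(a_{-(m-1)j},\dots,a_{j-1})$ of length $J$ in the alphabet $\mathcal A$. A \emph{successor} of $a$ is a word $a'$ with $a'_i=a_{i+1}$ for all $i<j-1$. The vertices of $\Gamma$ are the pairs $(a,l)$ with $0\le l<\ell$. We join $(a,l)$ to $(a,l+1)$, and $(a,\ell-1)$ to $(a',0)$ for each successor $a'$ of $a$. This is a subdivided de Bruijn graph, and
\begin{equation}\label{size}
|\Gamma|=\ell\,(P/2)^{(m-1)mj}=\ell\,\eps^{-m\vartheta}\ge e^{(\alpha+m\vartheta\beta)T}.
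\end{equation}

Consider the random walk that always moves forward along an edge, choosing successors uniformly. The uniform measure is stationary. Run the walk for $J\ell+\tau$ steps, with $\tau$ uniform in $\{0,\dots,\ell-1\}$. All letters have then been replaced, so the endpoint is uniform and independent of the starting point. Applying the Cauchy--Schwarz inequality along the walk and taking expectations, we obtain condition (3) of Lemma~\ref{thicken} with
\begin{equation}\label{gap}
\mathcal P=(J+1)^2\ell^2\le CT^2e^{2\alpha T}.
\end{equation}

\smallskip
\emph{Step 4: the embedding.} To a word $a$ we associate the point
$$z(a)=\Big(\sum_{i=0}^{j-1}\kappa(a_i)R^{-i-1},\ \sum_{i=1}^{(m-1)j}a_{-i}P^{-i}\Big)\in H_{a_0}.$$
These are distinct points of the lattice $\eps\Z^m$. The map $A_{a_0}$ shifts the digits, so
\begin{equation}\label{shift}
|F(z(a))-z(a')|\le C\eps\quad\text{for every successor $a'$ of $a$.}
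\end{equation}
Define $\iota(a,l)=\big(T,\varphi_{l/\ell}(0,z(a))\big)\in N$.

The map $(s,z)\mapsto\varphi_s(0,z)$ is a chart of $\mathcal W$ for $s\in(-\frac14,\frac34)$, and also for $s\in(\frac14,\frac54)$. In both charts $Y=\partial_s$. The forms $g_0^\perp$ and $|dz|^2$ have the same kernel, so they are comparable on compact sets. Where $\chi=1$ and $|t-T|\le2$, the metric $g$ is therefore comparable to
$$dt^2+\ell^2ds^2+\eps^{-2}|dz|^2.$$
Together with \eqref{shift}, this proves condition (1) of Lemma~\ref{thicken}.

For (2), treat separately the vertices with $l/\ell\le1/2$ and those with $l/\ell>1/2$, using the corresponding chart. A path of length at most $2$ that starts at the image of such a vertex moves by $O(e^{-\alpha T})$ in $\R^n$. So it stays in the chart, and in the region where the comparison holds. In that chart the vertices are distinct points of $\{T\}\times\ell^{-1}\Z\times\eps\Z^m$, which is a unit lattice for the model metric. This proves (2).

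By \eqref{choice}, \eqref{size} and \eqref{gap}, we have $\mathcal P=o(|\Gamma|^{2/q'})$ as $j\to\infty$. The proposition now follows from Lemma~\ref{thicken}.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thmA} and \ref{thmB}]
Let $n\ge3$, and recall from \eqref{isoper} that $|\partial\Omega_j|\ge n|\Omega_j|$. If $b>\frac{2n-1}{n-1}$, we can take $q'>2n$ in Proposition~\ref{horseshoe}. Then
$$\bar\sigma_2(\Omega_j)\ge|\Omega_j|^{\frac1n-\frac2{q'}}\to\infty.$$
If $b>\frac n{n-1}$, we can take $q'>n+1$. Then
$$\bar\sigma_2(\Omega_j)\,I(\Omega_j)^{\frac{n-1}n}=\sigma_2(\Omega_j)\,|\partial\Omega_j|\,|\Omega_j|^{-\frac{n-1}{n+1}}\ge|\Omega_j|^{\frac2{n+1}-\frac2{q'}}\to\infty,$$
and likewise $\lambda_2(\Omega_j)|\Omega_j|^{2/(n+1)}\to\infty$.
\end{proof}

\subsection{Symmetric spaces of higher rank}

\begin{proof}[End of the proof of Corollary~\ref{corD}]
By \cite[Theorem 1.1]{bn}, a symmetric space of non-compact type and rank $r$ contains a quasi-isometrically embedded product of $r$ hyperbolic planes. If $r\ge2$, it therefore contains a quasi-isometrically embedded product of two rooted binary trees.

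As in \cite{hmt2}, we use finite pieces of the Diestel--Leader graph. Let $\Gamma$ have vertices $(a,l)$, with $a\in\{0,1\}^j$ and $0\le l\le j$. Join $(a,l)$ to $(a',l+1)$ when $a$ and $a'$ agree except possibly in position $l+1$. The map $(a,l)\mapsto(a_1\cdots a_l,\ a_j\cdots a_{l+1})$ into the product of trees is injective and $2$-Lipschitz. So conditions (1) and (2) of Lemma~\ref{thicken} hold, with $L$ independent of $j$.

Join $(a,l)$ to $(a',l')$ by descending to $(a,0)$, ascending to $(a',j)$ and descending to $(a',l')$. This path has length at most $3j$. For independent uniform endpoints, it uses a given edge with probability at most $3\cdot2^{-j}$. Hence (3) holds with $\mathcal P\le Cj^2$. By Lemma~\ref{thicken} and \eqref{isoper}, we obtain domains with $\bar\sigma_2\ge c\,j^{-2}2^{j/(n+1)}\to\infty$.
\end{proof}

\subsection{A three-dimensional example without pinching}
Consider metrics $|dz|^2+h(z,y)^2dy^2$ on $\R^2\times\R$, with $h>0$. By Cartan's structure equations, the curvature operator is $0\oplus(-h^{-1}\operatorname{Hess}_zh)$. So $K\le0$ as soon as $h$ is convex in $z$, whatever its dependence on $y$. We use this freedom to imitate the book embedding of the hypercube \cite{clr}.

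\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $p$ be a large integer, and put $m=2^p$ and $\eta=m^{-2}$. We write $A\lesssim B$ if $A\le p^CB$ for an absolute constant $C$. Let $e_1,\dots,e_p\in\R^2$ be equally spaced unit vectors. For $0\le j<m$, let $\tau_i(j)$ be obtained by flipping the last $i$ binary digits of $j$. Thus $\tau_i$ reflects each dyadic block of length $2^i$. Put
$$s_{ij}=1-\eta\,|j-\tau_i(j)|,\qquad h(z,y)=m^{-3}+\sum_{i=1}^p\big(\langle z,e_i\rangle-s_{ij}\big)_+\quad\text{for }y\in I_j=[j,j+1).$$
For $y<0$ and for $y\ge m$, put $h=1$. Let $U=\{|z|<3\}\times(-1,m+1)$. The energy of a function $f$ is
$$E=\int_U\big(h|\nabla_zf|^2+h^{-1}|\partial_yf|^2\big)\,dz\,dy.$$
Let $E(S)$ be the contribution of a set $S$, and let $E_j$ be that of $\{y\in I_j\}$, for $-1\le j\le m$.

Where $2\le|z|\le3$ we have $1/2\le h\le4p$. Let $a_j$ be the Euclidean mean of $f$ on $\{2<|z|<3\}\times I_j$, and let $\Sigma_j$ be the part of $\partial U$ over $\overline{I_j}$. The Euclidean trace and Poincar\'e inequalities give
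\begin{equation}\label{pages}
\int_{\Sigma_j}|f-a_j|^2\lesssim E_j,\qquad|a_j-a_{j+1}|^2\lesssim E_j+E_{j+1}.
\end{equation}

Fix $i$ and a pair $j<j'=\tau_i(j)$, so that $s_{ij}=s_{ij'}$. Write $z=se_i+te_i^\perp$, and let $R$ be the rectangle given by $s_{ij}+\eta<s<s_{ij}+2\eta$ and $|t|<p^{-2}$. On $R$, for $l\ne i$,
$$\langle z,e_l\rangle\le(1+\eta)\cos(2\pi/p)+p^{-2}\le1-1/m,$$
so only the $i$-th term of the sum defining $h$ can be non-zero. For $j<j''<j'$ we have $s_{ij''}\ge s_{ij}+2\eta$, so this term also vanishes on $R\times I_{j''}$. Hence $\int_j^{j'+1}h\,dy\le6\eta$ on $R$. Apply the Cauchy--Schwarz inequality in $y$, and average over $R$, whose area is $2\eta p^{-2}$. We find that the squared difference between the means of $f$ on $R\times I_j$ and on $R\times I_{j'}$ is at most $3p^2E(R\times(j,j'+1))$.

Over $I_j$ we have $h\ge s-s_{ij}$, and $\int_{s_{ij}+\eta}^3(s-s_{ij})^{-1}ds\le Cp$. By the Cauchy--Schwarz inequality in $s$, the squared difference between the means of $f$ on $R\times I_j$ and on $\{2.2<s<2.8,\ |t|<p^{-2}\}\times I_j$ is $\lesssim E_j$. So is the squared difference between the latter mean and $a_j$. The same holds for $j'$. Therefore
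$$|a_j-a_{j'}|^2\lesssim E_j+E_{j'}+E(R\times(j,j'+1)).$$
For fixed $i$, the boxes $R\times(j,j'+1)$ are disjoint. Summing over all pairs and all $i$, we get $\sum_{i,j}|a_j-a_{\tau_i(j)}|^2\lesssim E$.

The maps $\tau_i$ are the translations by a basis of $(\Z/2)^p$. They define a hypercube, whose spectral gap is $2$. Thus $\sum_{0\le j<m}|a_j-\bar a|^2\lesssim E$, where $\bar a$ is the mean of $a_0,\dots,a_{m-1}$. With \eqref{pages}, this gives $\int_{\partial U}|f-\bar a|^2\lesssim E$. Since $|\partial U|\ge m$,
$$\bar\sigma_2(U)\ge p^{-C}2^{p/2}.$$

Now mollify $h$ in all variables. This preserves convexity in $z$, and $h$ remains equal to $1$ for $y\notin(-\frac12,m+\frac12)$. By lower semicontinuity, the last inequality persists up to a constant factor, also after the edges of $U$ have been smoothed. Finally, place these blocks one after another along the $y$-axis, for all large $p$, separated by unit slabs on which $h=1$. The resulting metric on $\R^3$ is smooth and complete, it has $K\le0$, and $\bar\sigma_2$ is unbounded.
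\end{proof}

\end{document}
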